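# Permutation Symmetry and Modular Invariants of $\mathcal N=2^*$ Super-Yang-Mills at Finite Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the free energy of the $SU(N)$ $\mathcal N=2^*$ theory on a squashed four-sphere, at large $N$ and fixed complexified coupling $\tau$. Earlier results in this limit concern at most four derivatives with respect to the mass $m$ and the squashing $b$. Here $m$ and $b$ stay finite. They define four equivariant parameters $\epsilon_1,\dots,\epsilon_4$. We show, to all orders in $1/N$ and in every instanton sector, that the scheme-independent $\tau$ dependence of the free energy is an expansion in $N\epsilon_3\epsilon_4$ whose coefficients are symmetric polynomials in the $\epsilon_a$ divided by their product. This hidden $S_4$ symmetry leaves finitely many functions of $\tau$ at each order. We derive the terms of order $N^{1/2}$ and $N^{-1/2}$ in closed form, as algebraic functions of $m$ and $b$ times non-holomorphic Eisenstein series. Through order $N^{-2}$, the $\tau$ dependence of every mass and squashing derivative is fixed by the two known integrated four-point functions of $\mathcal N=4$ super-Yang-Mills.

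## 1 Introduction

### 1.1 Overview

Localization reduces the partition function $Z$ of the $\mathcal N=2^*$ theory on a squashed $S^4$ to a matrix integral [1,2]. Its derivatives at $(m,b)=(0,1)$ are integrated correlators of the stress tensor multiplet of $\mathcal N=4$ super-Yang-Mills (SYM). When $N\to\infty$ at fixed $\tau=\tau_1+i\tau_2=\frac{\theta}{2\pi}+\frac{4\pi i}{g_{\rm YM}^2}$, instantons survive, and these correlators probe type IIB string theory at finite coupling.

#### Integrated four-point functions

Building on [3,4], Chester, Green, Pufu, Wang and Wen [5] found that, up to holomorphic and antiholomorphic terms,

$$\partial_m^2\log Z\big|_{m=0,b=1}=-N^2\log\tau_2-\sqrt N\,\mathsf E_{3/2}+\frac{3}{16\sqrt N}\,\mathsf E_{5/2}+\dots \tag{1.1}$$

Here $\mathsf E_s=\pi^{-s}E(s,\tau,\bar\tau)$ are the Eisenstein series that multiply the $R^4$ and $D^4R^4$ interactions. The general $k$-instanton formula behind (1.1) was inferred from examples. A lattice sum for this correlator at finite $N$ was later proposed in [6]. The fourth derivatives were studied in [7,8,9], and they also contain generalized Eisenstein series.

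Much less is known at finite mass. The leading planar term was computed in [10] and matched to supergravity in [11]. The edge of the planar eigenvalue density was solved in [12]. The mass dependence of the first planar string correction was recently obtained numerically [13]. We know of no result at finite mass that includes the instantons of (1.1).

#### Finite mass and squashing

Set $Q=b+1/b$ and

$$\epsilon_1=b,\qquad \epsilon_2=1/b,\qquad \epsilon_{3,4}=-\tfrac Q2\pm im,\qquad \nu=N\epsilon_3\epsilon_4 . \tag{1.2}$$

The $\epsilon_a$ sum to zero. Their other elementary symmetric functions are

$$e_2=m^2+1-\tfrac34Q^2,\qquad e_3=Q\left(m^2+\tfrac14Q^2-1\right),\qquad e_4=m^2+\tfrac14Q^2 .$$

With $\kappa=\epsilon_3\epsilon_4/\epsilon_1\epsilon_2$, our main result is that, to all orders in $1/N$,

$$\begin{aligned}\log Z&=C(N,b,m)-\frac{\kappa N^2-1}{2}\log\tau_2+\frac\pi6(\kappa-1)N\tau_2+\mathcal F,\\ \mathcal F&=\frac1{e_4}\sum_{i,l\ge0,\ j\ge1}e_2^{\,i}\,e_3^{\,j}\,e_4^{\,l}\;\nu^{\,2-i-\frac32j-2l}\,f_{ijl}(\tau,\bar\tau),\end{aligned} \tag{1.3}$$

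where **the functions $f_{ijl}$ do not depend on $N$, $m$ or $b$**. The term linear in $\tau_2$ is scheme dependent. Thus $\mathcal F$ is invariant under all permutations of the $\epsilon_a$ at fixed $\nu$. The matrix integral displays only $\epsilon_1\leftrightarrow\epsilon_2$ and $\epsilon_3\leftrightarrow\epsilon_4$.

The first terms are

$$\begin{aligned}\mathcal F=\frac{e_3}{e_4}\bigg[&-\frac{\sqrt\nu}{4}\,\mathsf E_{3/2}-\frac{3e_2}{2^7\sqrt\nu}\,\mathsf E_{5/2}\\ &-\frac{9e_3}{2^8\nu}\,\mathcal E_3+\frac{45(e_2^2-e_4)\,\mathsf E_{7/2}-52e_4\,\mathsf E_{3/2}}{2^{13}\nu^{3/2}}+\frac{135\,e_2e_3\,(24\mathcal E_4-35\mathcal E_6)}{11\cdot2^{12}\,\nu^2}+O(\nu^{-5/2})\bigg],\end{aligned} \tag{1.4}$$

with the generalized Eisenstein series $\mathcal E_r$ of Appendix A. We derive the first line for all instanton numbers, and its $m^2$ term gives (1.1). In the second line, (1.3) fixes the dependence on $m$ and $b$ in terms of four functions of $\tau$. We import these from [5,8], where they were identified from extensive evidence rather than proved.

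Our large-$N$ analysis has the usual status of such calculations. We expand around the one-cut saddle in each instanton sector, drop exponentially small terms, and re-expand the genus expansion at $\lambda=g_{\rm YM}^2N$. Limits and derivatives in $m$ and $b$ are taken term by term. We do not prove uniform remainder bounds, and we do not determine $C(N,b,m)$. The symmetry of the instanton sector rests on an exact statement, Theorem 3.1.

### 1.2 Outline

Section 2 puts the localization formula in the form that we need. Section 3 derives (1.3), first without instantons and then with them. Section 4 derives (1.4) and checks it, and Section 5 concludes. The appendices contain our modular conventions, the proof of Theorem 3.1, and a contour estimate.

## 2 The $\mathcal N=2^*$ partition function

We now let $\epsilon_1,\epsilon_2>0$ be independent, with $Q=\epsilon_1+\epsilon_2$. The mass is real, or imaginary with $|m|<Q/2$. Inserting the integral representation of $\Upsilon_b$ into the formula of [1] (see (2.3) and (2.4) of [8]) gives, up to a $\tau$-independent factor,

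$$Z=\int d^{N-1}a\;\exp\Big[-\frac{2\pi\tau_2}{\epsilon_1\epsilon_2}\sum_ia_i^2-2\sum_{i<j}v(a_i-a_j)\Big]\,|Z_{\rm inst}|^2, \tag{2.1}$$

$$v(x)=\int_0^\infty\frac{dt}{t}\big[R(t)\cos xt-\kappa e^{-t}\big],\qquad R(t)=\frac{\sinh\frac{\epsilon_3t}2\,\sinh\frac{\epsilon_4t}2}{\sinh\frac{\epsilon_1t}2\,\sinh\frac{\epsilon_2t}2}. \tag{2.2}$$

The function $R$ is positive, with $R(0)=\kappa$ and $R(\infty)=1$.

As in [5], $Z_{\rm inst}$ is the $U(N)$ Nekrasov function. It will help to embed it in a more general sum. Define

$$\omega(z)=\frac{z\prod_{a<a'\le3}(z+i\epsilon_a+i\epsilon_{a'})}{(z-i\epsilon_4)\prod_{a\le3}(z+i\epsilon_a)},\qquad S(z)=\omega(z)\omega(-z)=\frac{z^2\prod_{a=2}^4\big(z^2+(\epsilon_1+\epsilon_a)^2\big)}{\prod_{a=1}^4(z^2+\epsilon_a^2)}. \tag{2.3}$$

Label the boxes of a plane partition $\pi$ by their contents $c=n_1\epsilon_1+n_2\epsilon_2+n_3\epsilon_3$, with $n_a\ge0$. Put $w_\pi=-\prod'_{c,c'\in\pi}\omega(ic-ic')$, where the prime omits linear factors that vanish identically. For a function $F$ with simple poles at the $a_j$, set

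$$H_n(z_1,\dots,z_n)=\sum_{\pi_1,\dots,\pi_n\neq\varnothing}\ \prod_\alpha\Big[w_{\pi_\alpha}\prod_{0\ne c\in\pi_\alpha}F(z_\alpha+ic)\Big]\prod_{\alpha<\beta}\ \prod_{c\in\pi_\alpha,\,c'\in\pi_\beta}S(z_{\alpha\beta}+ic-ic'), \tag{2.4}$$

$$\mathsf Z[F]=\sum_{n\ge0}\frac1{n!}\sum_{j_1,\dots,j_n\ {\rm distinct}}H_n(a_{j_1},\dots,a_{j_n})\prod_\alpha\operatorname{Res}_{a_{j_\alpha}}F, \tag{2.5}$$

where $z_{\alpha\beta}=z_\alpha-z_\beta$. These sums are graded by the total number $k$ of boxes, and we always work at fixed $k$. Nekrasov's formula [2] is $Z_{\rm inst}=\mathsf Z[F_*]$ with

$$F_*(z)=e^{2\pi i\tau}\prod_j\frac{(z-a_j-i\epsilon_3)(z-a_j-i\epsilon_4)}{(z-a_j)(z-a_j+iQ)}. \tag{2.6}$$

Only Young diagrams, which have $n_3=0$, contribute, because $F_*(a_j+i\epsilon_3)=0$.

The $S_4$ symmetry of $S(z)$ is familiar from D-instanton matrix integrals [14]. Neither (2.2), nor (2.6), nor the choice of poles shares this symmetry.

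## 3 Permutation symmetry from the matrix model

### 3.1 Setup

Integrating over the trace of $a$ only multiplies $Z$ by a constant times $\tau_2^{-1/2}$, so we may use the $U(N)$ model. Let $Z_{\rm pert}$ and $\langle\cdots\rangle$ denote its partition function and averages with $Z_{\rm inst}$ omitted. The useful variable is

$$J(s)=D(s)\sum_je^{sa_j},\qquad D(s)=\frac4{s^2}\sin\frac{\epsilon_3s}2\,\sin\frac{\epsilon_4s}2,\qquad J(0)=\nu . \tag{3.1}$$

Both parts of the free energy can be written in terms of $J$:

$$\partial_{\tau_2}\log Z_{\rm pert}=-\frac{2\pi}{e_4}\Big[\langle J''(0)\rangle+\frac\nu{12}(\epsilon_3^2+\epsilon_4^2)\Big], \tag{3.2}$$

$$F_*(z)=e^{2\pi i\tau-V(z+iQ/2)},\qquad V(z)=\int_0^\infty ds\,s\,e^{-sz}J(s). \tag{3.3}$$

The last integral converges at large $\operatorname{Re}z$ and is continued from there.

Assign dimension one to $a_j$ and $\epsilon_a$, so that $\nu$ has dimension two. The expansion in $N^{-1/2}$ is then an expansion in $\epsilon$ at fixed $\nu$, $s$ and $z$. We call it a *symmetric series* if its term of each degree is a symmetric polynomial in $\epsilon_1,\dots,\epsilon_4$. Our first goal is to show that

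$$e_4^{\,1-n}\,\langle J(s_1)\cdots J(s_n)\rangle_{\rm conn}\quad\text{is a symmetric series.} \tag{3.4}$$

### 3.2 Zero-instanton sector

#### 3.2.1 Planar correlators

Let $K$ denote convolution with $v$. Its Fourier symbol $\pi R(t)/|t|$ is positive. This gives a uniqueness property: a density of zero total mass on an interval, with at most inverse square-root singularities, vanishes if its image under $K$ is constant there.

The planar density $\rho$ has mass $N$ and support $[-\mu_*,\mu_*]$. The effective potential

$$U(x)=K\rho(x)+\frac{\pi\tau_2}{\epsilon_1\epsilon_2}x^2-\text{const} \tag{3.5}$$

vanishes on the support and is positive outside it.

Let $\varphi$ be the density on the same interval for which $K\varphi$ is affine there, and which is singular only at $\mu_*$, as an inverse square root. We construct it below. Write $\hat\varphi(s)=\int e^{sx}\varphi\,dx$, normalized by $\hat\varphi\sim e^{\mu_*s}/\sqrt{2\pi s}$ as $s\to+\infty$. The planar one- and two-point functions of $\sum_je^{sa_j}$ are

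$$\hat\rho(s)=N\,\frac{\hat\varphi(s)-\hat\varphi(-s)}{2s\,\hat\varphi'(0)},\qquad C(s,s')=\frac{ss'}{s+s'}\big[\hat\varphi(s)\hat\varphi(s')-\hat\varphi(-s)\hat\varphi(-s')\big]. \tag{3.6}$$

For the first formula, note that $\rho'$ is odd and $K\rho'$ is linear. By uniqueness, $\rho'\propto\varphi(x)-\varphi(-x)$.

For the second, write $C=\int e^{s'x}\delta\rho_s\,dx$, where the linear response $\delta\rho_s$ has zero mass and obeys $2K\delta\rho_s=e^{sx}+\text{const}$. Then $(\partial_x-s)\delta\rho_s$ has zero mass and constant image under $K$. Multiples of $\varphi'(\pm x)$ remove its two singularities of power $-\frac32$, and the remainder vanishes by uniqueness. Hence $(s+s')C$ is a combination of $s'\hat\varphi(\pm s')$. Symmetry under $s\leftrightarrow s'$ and under reflection fixes the combination up to a constant. The constant is that of the Gaussian model, as one sees from $s,s'\to+\infty$ and $R(\infty)=1$.

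The exact variance of $\sum_ja_j$ supplies the equation for $\mu_*$:

$$2\hat\varphi(0)\hat\varphi'(0)=\frac{N\epsilon_1\epsilon_2}{4\pi\tau_2}. \tag{3.7}$$

#### 3.2.2 Expansion for a long interval

We find $\varphi$ by matching a bulk solution to Wiener–Hopf solutions at the edges, extending the method of [12] to all orders. Factorize $R(is)=1/(r(s)r(-s))$, with

$$r(s)=\frac{e^{-c_0s}}{\sqrt\kappa}\,\frac{\Gamma(1-\frac{\epsilon_3s}{2\pi})\,\Gamma(1-\frac{\epsilon_4s}{2\pi})}{\Gamma(1+\frac{\epsilon_1s}{2\pi})\,\Gamma(1+\frac{\epsilon_2s}{2\pi})}\ \sim\ r_\infty(s)=\exp\Big[-\sum_{p\ge1}\frac{B_{2p}}{2p(2p-1)}\sum_a\Big(\frac{2\pi}{\epsilon_as}\Big)^{2p-1}\Big]. \tag{3.8}$$

The constant $c_0$ cancels the term linear in $s$ in Stirling's formula, and $r$ has no zeros or poles for $\operatorname{Re}s\ge0$. The reflection formula gives the identity from which the symmetry originates:

$$D(s)\,r(s)=\sqrt{e_4}\;e^{-c_0s}\gamma(s),\qquad \gamma(s)=\prod_{a=1}^4\frac1{\Gamma(1+\frac{\epsilon_as}{2\pi})}=\exp\Big[\frac{e_2s^2}{24}+\frac{\zeta(3)e_3s^3}{(2\pi)^3}+\dots\Big]. \tag{3.9}$$

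We therefore define $\Phi=D\hat\varphi/\sqrt{e_4}$ and $\mu=\mu_*-c_0$.

Near the right edge, each order in $1/\mu$ solves a half-line problem. The function $e^{-\mu_*s}\hat\varphi$ is holomorphic for $\operatorname{Re}s>0$. Since $(K\varphi)''$ is supported on $x\ge\mu_*$, the function $e^{-\mu_*s}\sqrt{-s^2}\,R(is)\hat\varphi$ is holomorphic for $\operatorname{Re}s<0$. It follows that $\sqrt s\,e^{-\mu_*s}\hat\varphi/r$ is holomorphic for $s\neq0$. It is bounded at infinity and has at most power growth at zero, so it is a polynomial in $1/s$. The left edge is treated in the same way. Thus, for $\mu s\gg1$,

$$\Phi(\pm s)=\frac{e^{\mu s}}{\sqrt{2\pi s}}\,\gamma(s)A_\pm(s),\qquad A_+=1+O(1/s),\quad A_-=O(1/s), \tag{3.10}$$

where the $A_\pm$ are series in $1/s$.

In the bulk, $R$ and $D$ act as invertible series in $\partial_x^2$. Each order therefore solves the equation of the Gaussian model, with stronger edge singularities allowed. Its solutions are spanned by the derivatives of $\sqrt{(\mu\pm x)/(\mu\mp x)}$. Delta functions at the edges are excluded, because (3.10) has only half-integer powers of $s$. Hence

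$$\Phi(s)=P_+(s)\Phi_G(s)+P_-(s)\Phi_G(-s),\qquad \Phi_G(s)=\tfrac{\sqrt\mu}2\big[I_0(\mu s)+I_1(\mu s)\big], \tag{3.11}$$

with $P_\pm$ polynomial in $s$ at each order.

Let $u_+=1+O(1/\mu s)$ and $u_-=O(1/\mu s)$ be the asymptotic series of $\sqrt{2\pi s}\,e^{-\mu s}\Phi_G(\pm s)$. Matching (3.10) with (3.11) requires

$$P_+(s)u_++P_-(s)u_-=\gamma A_+,\qquad P_+(-s)u_-+P_-(-s)u_+=\gamma A_- . \tag{3.12}$$

At each order in $\epsilon$, the non-negative powers of $s$ form a triangular system for $P_\pm$. The negative powers then determine $A_\pm$. The $\epsilon_a$ enter only through $\gamma$, so $\Phi$ and $A_\pm$ are symmetric series at fixed $\mu$.

Equation (3.7) becomes $2\Phi(0)\Phi'(0)=\nu/4\pi\tau_2$, so $\mu$ is itself a symmetric series. The even part of $\log\gamma$ only multiplies $\Phi$ by an overall even factor, which gives

$$\mu=\mu_0+O(\epsilon^3),\qquad \mu_0=\sqrt{\nu/\pi\tau_2}. \tag{3.13}$$

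Multiplying (3.6) by the factors $D$ now gives (3.4) for the planar one- and two-point functions.

#### 3.2.3 Higher genus

The pair weight in (2.1) is $x^2$ times a positive analytic function, and $K$ is positive. For such a model with a one-cut saddle and square-root edges, the remaining correlators are given by topological recursion with initial data (3.6) [15].

We use the solution of this recursion by intersection numbers [16]. Let $\mathsf R(s)=1+O(1/s)$ be the $2\times2$ matrix whose $(\sigma,\sigma')$ entry is the asymptotic series of $\sqrt{2\pi|s|}\,e^{-\mu_*|s|}\hat\varphi(\sigma s)$ as $s\to\sigma'\infty$, with factors $\pm i$ off the diagonal. For initial data of the form (3.6) and $2g-2+n>0$, that solution reads

$$\Big\langle\prod_{i=1}^n\sum_je^{s_ia_j}\Big\rangle_{{\rm conn},\,g}=\Big(\frac{2\hat\varphi'(0)}N\Big)^{2g-2+n}\sum_{\sigma_i=\pm}\int_{\overline{\mathcal M}_{g,n}}\Omega_{g,n}(\vec\sigma)\prod_i\frac{s_i\,\hat\varphi(\sigma_is_i)}{1-s_i\psi_i}. \tag{3.14}$$

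The class $\Omega$ is obtained from two trivial cohomological field theories, one for each edge, by the Givental transformation that $\mathsf R$ defines under $1/s\to\psi$. Such a transformation is a finite sum over stable graphs, polynomial in the coefficients of the matrix. These transformations form a group action [17].

By (3.8)–(3.10), $\mathsf R=\mathsf A\cdot\operatorname{diag}(r_\infty(s),r_\infty(-s))$, where $\mathsf A$ contains only the $A_\pm$. The diagonal factor acts first. By Mumford's formula, used here as in Eynard's treatment of Hurwitz numbers and the topological vertex [18], it replaces the trivial class in genus $g'$ by

$$\prod_{a=1}^4\ \sum_{p=0}^{g'}\Big(\mp\frac{2\pi}{\epsilon_a}\Big)^p\lambda_p . \tag{3.15}$$

The $\lambda_p$ are the Chern classes of the Hodge bundle, which has rank $g'$. The matrix $\mathsf A$ then glues these classes along stable graphs, with coefficients that are symmetric series. The genera of the vertices add up to at most $g$, so $e_4^g\,\Omega_{g,n}$ is a symmetric series.

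Multiplying (3.14) by the factors $D$, we obtain

$$e_4^{1-n}\langle J\cdots J\rangle_{{\rm conn},\,g}=\Big(\frac{2\Phi'(0)}\nu\Big)^{2g-2+n}\sum_{\sigma_i}\int_{\overline{\mathcal M}_{g,n}}e_4^g\,\Omega_{g,n}(\vec\sigma)\prod_i\frac{s_i\,\Phi(\sigma_is_i)}{1-s_i\psi_i}. \tag{3.16}$$

Each inverse power of $\epsilon$ in (3.15) uses one of the $3g-3+n$ complex dimensions of moduli space. The series (3.16) therefore starts in degree at least $g+3-n$. Only finitely many genera contribute in each degree, and (3.4) follows.

Every coefficient in (3.4) is the Laplace transform of a distribution on $[-\mu_0,\mu_0]^n$. The first terms of the one-point function are

$$\langle J(s)\rangle=\nu\Big(1+\frac{e_2s^2}{24}\Big)\frac{2I_1(\mu_0s)}{\mu_0s}+O(\epsilon^3). \tag{3.17}$$

Insert this in (3.2) and use $e_2+\epsilon_3^2+\epsilon_4^2=\epsilon_1\epsilon_2-\epsilon_3\epsilon_4$. After removing the $U(1)$ factor, we find the $\log\tau_2$ and $\tau_2$ terms of (1.3).

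On the locus $\epsilon_1+\epsilon_3=0$ we have $R=1$, so the model is Gaussian and these two terms are exact. All higher terms vanish there. Being symmetric, they are divisible by

$$e_3=-(\epsilon_1+\epsilon_2)(\epsilon_1+\epsilon_3)(\epsilon_2+\epsilon_3).$$

This establishes (1.3) in the zero-instanton sector.

### 3.3 The $k$-instanton sector

Let $H_n^{\rm Y}$ be the part of (2.4) that comes from Young diagrams. By Lemma B.1, it is regular and vanishes when two arguments coincide. For generic $b$ and $m$, its other poles lie away from real $z_\alpha$. We may therefore drop the word "distinct" in (2.5) and write, exactly,

$$Z_{\rm inst}=\sum_n\frac1{n!}\oint\prod_\alpha\frac{dz_\alpha}{2\pi i}F_*(z_\alpha)\;H_n^{\rm Y}(z). \tag{3.18}$$

Every variable runs over the same thin loop around the eigenvalues.

Appendix C shows that the lower side and the ends of this loop contribute exponentially small terms. The upper side can then be lifted to an arc $\Gamma$ of small slope, running from the left edge to the right edge. We obtain $Z_{\rm inst}\simeq\mathcal G[F_*]$, where

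$$\mathcal G[G]=\sum_n\frac{(-1)^n}{n!}\int_{\Gamma^n}\prod_\alpha\frac{dz_\alpha}{2\pi i}G(z_\alpha)\;H_n^{\rm Y}(z)\Big|_{F=G}. \tag{3.19}$$

This is a gas of Young diagrams in the $(\epsilon_1,\epsilon_2)$ plane. The next theorem, proved in Appendix B, says that the choice of plane is irrelevant.

**Theorem 3.1.** *Let $\Gamma=\mathbb R$, and let $G$ be entire with Gaussian decay in horizontal strips. At each instanton number, $L[G]=e_4\log\mathcal G[G]$ extends to an entire function on $\sum_a\epsilon_a=0$. This function is $S_4$-invariant and divisible by $e_3$, and*

$$L[G]=-e_3\sum_{k\ge1}\int_\Gamma\frac{dz}{2\pi}\,G^k\Big[\sigma_{-2}(k)+\frac{e_2}{24}\,k\big(k^2\sigma_{-4}(k)-\sigma_{-2}(k)\big)(\log G)''\Big]+O(\epsilon^6). \tag{3.20}$$

*The same Taylor series gives the small-$\epsilon$ expansion on an arc of small slope, for $G$ holomorphic in a lens around the arc and vanishing to all orders at its ends.*

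The last case applies here. By (3.3) and (3.17),

$$\langle V\rangle=V_0+\frac{e_2}{24}V_0''+O(\epsilon^3),\qquad V_0(z)=2\pi\tau_2\Big(\frac z{\sqrt{z^2-\mu_0^2}}-1\Big), \tag{3.21}$$

and $e^{-V_0}$ vanishes faster than any power at the ends of $\Gamma$. The shift by $iQ/2$ in (3.3) drops out, since $L$ is translation invariant.

### 3.4 Large-$N$ expansion

It remains to average $|Z_{\rm inst}|^2\simeq\exp[(L+\bar L)/e_4]$. The $e_p$ are real, so $\bar L$ has the same form as $L$ on the reflected arc.

By the linked cluster expansion, $\log\langle|Z_{\rm inst}|^2\rangle$ is a sum over connected bipartite graphs. A vertex of the first type is a functional derivative of $(L+\bar L)/e_4$ at $\langle V\rangle$. A vertex of the second type is a connected correlator of $n\ge2$ fields $V$. By (3.4), it equals $e_4^{n-1}$ times a symmetric series. These correlators have at most power singularities at $\pm\mu_0$, so the integrals along the arcs converge.

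Each line thus gives a factor $e_4$ and each vertex a factor $1/e_4$. A graph with $l$ loops and $j\ge1$ vertices of the first type equals

$$e_4^{\,l-1}\,e_3^{\,j}\times(\text{symmetric series}).$$

Finitely many graphs contribute in each degree, and dimensional analysis fixes the power of $\nu$. This completes the derivation of (1.3).

## 4 Eisenstein series at finite mass and squashing

### 4.1 Orders $N^{1/2}$ and $N^{-1/2}$

The only monomials in (1.3) of degree at most five are $e_3$ and $e_2e_3$. In particular, $\mathcal F$ has no term of order $N^0$. Graphs with two vertices of the first type start in degree six, and loops start in degree seven. So we need only evaluate (3.20) on (3.21). The two terms proportional to $\sigma_{-2}(k)V_0''$ cancel.

Set $z=\mu_0\coth u$ and $y=2\pi k\tau_2$. The $k$-instanton term of $e_4\mathcal F$ is

$$-e_3\,e^{2\pi ik\tau_1}\int_\Gamma\frac{dz}{2\pi}\,e^{-y\cosh u}\Big[\sigma_{-2}(k)-\frac{e_2}{24}k^3\sigma_{-4}(k)\,V_0''\Big].$$

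After one integration by parts, the contour can be moved to real $u$:

$$\int_\Gamma dz\,e^{-y\cosh u}=\mu_0y\int_{\mathbb R}du\,\cosh u\;e^{-y\cosh u}=2\mu_0yK_1(y),$$

$$\int_\Gamma dz\,V_0''\,e^{-y\cosh u}=-\frac{2\pi\tau_2y}{\mu_0}\int_{\mathbb R}du\,\sinh^4u\;e^{-y\cosh u}=-\frac{6K_2(y)}{k\mu_0}.$$

The coefficient of $e^{2\pi ik\tau_1}$ is therefore

$$-2e_3\sqrt{\frac{\nu\tau_2}\pi}\;k\,\sigma_{-2}(k)K_1(y)-\frac{e_2e_3}8\sqrt{\frac{\tau_2}{\pi\nu}}\;k^2\sigma_{-4}(k)K_2(y). \tag{4.1}$$

By (A.1), this is the $k$th Fourier mode of the first line of (1.4), multiplied by $e_4$.

By (1.3), the zero modes are fixed by their $m^2$ terms at $b=1$. These were derived in [4] (see (4.3) of [5]):

$$\partial_m^2\log Z_{\rm pert}\supset-\sqrt N\Big[\frac{16\zeta(3)}{g_{\rm YM}^3}+\frac{g_{\rm YM}}3\Big]+\frac1{\sqrt N}\Big[\frac{12\zeta(5)}{g_{\rm YM}^5}+\frac{g_{\rm YM}^3}{1440}\Big].$$

They complete (4.1) to $f_{010}=-\frac14\mathsf E_{3/2}$ and $f_{110}=-\frac3{128}\mathsf E_{5/2}$. On the round sphere,

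$$\mathcal F=-\frac{m^2\sqrt N}{2\sqrt{1+m^2}}\,\mathsf E_{3/2}+\frac{3m^2(2-m^2)}{64(1+m^2)^{3/2}\sqrt N}\,\mathsf E_{5/2}+O(N^{-1}). \tag{4.2}$$

No fourth-derivative data entered this derivation, so such data test it. Equation (4.2) gives $\partial_m^4\mathcal F|_{m=0}=6\sqrt N\,\mathsf E_{3/2}-\frac9{2\sqrt N}\mathsf E_{5/2}+\dots$, in agreement with [8].

For a test of the $b$ dependence, recall the conjecture of [8] that $(3\partial_b^2\partial_m^2-\partial_m^4-16\tau_2^2\partial_\tau\partial_{\bar\tau}\partial_m^2)\log Z$ is independent of $\tau$ at the conformal point. Our two prefactors are $e_3e_4^{-1/2}$ and $e_2e_3e_4^{-3/2}$. Their derivatives $(\partial_m^2,\partial_b^2\partial_m^2,\partial_m^4)$ are $(4,-4,-24)$ and $(-8,24,192)$. The conjecture then requires Laplace eigenvalues $\frac34$ and $\frac{15}4$, which are those of $\mathsf E_{3/2}$ and $\mathsf E_{5/2}$.

### 4.2 Higher orders in $1/N$

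The monomials allowed at the next orders are:

| Order | $N^{-1}$ | $N^{-3/2}$ | $N^{-2}$ | $N^{-5/2}$ |
|---|---|---|---|---|
| Monomials | $e_3^2$ | $e_2^2e_3,\ e_3e_4$ | $e_2e_3^2$ | $e_2^3e_3,\ e_2e_3e_4,\ e_3^3$ |

At $b=1$ we have $e_3=2m^2$, so $\partial_m^{2n}\mathcal F|_{m=0}$ involves only $j\le n$. In particular, $\partial_m^2\mathcal F|_{m=0}$ contains only half-integer powers of $N$, to all orders. This was observed at low orders in [5].

The monomials of order $N^{-1}$ and $N^{-2}$ contribute $4m^4+\dots$ and $-8m^4+\dots$. Including the factor $\nu^{-3/2}/e_4$, the two of order $N^{-3/2}$ contribute $8m^2-28m^4+\dots$ and $2m^2-3m^4+\dots$, which are linearly independent. Hence $\partial_m^2$ and $\partial_m^4$ at the conformal point determine all of $\mathcal F$ through order $N^{-2}$.

The values given in [5,8] are

$$\partial_m^2\log Z\supset\frac1{N^{3/2}}\Big[\frac{135}{2^{11}}\mathsf E_{7/2}-\frac{13}{2^9}\mathsf E_{3/2}\Big],$$

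$$\partial_m^4\log Z\supset-\frac{27}{8N}\mathcal E_3+\frac1{N^{3/2}}\Big[\frac{117}{2^8}\mathsf E_{3/2}-\frac{3375}{2^{10}}\mathsf E_{7/2}\Big]+\frac1{N^2}\Big[\frac{14175}{704}\mathcal E_6-\frac{1215}{88}\mathcal E_4\Big].$$

Solving for the $f_{ijl}$ yields the second line of (1.4). All higher derivatives follow. For example, up to $\tau$-independent terms,

$$\partial_m^6\log Z\big|_{m=0,b=1}=-135\sqrt N\,\mathsf E_{3/2}+\frac{2835}{16\sqrt N}\,\mathsf E_{5/2}+\frac{405}{2N}\,\mathcal E_3+O(N^{-3/2}). \tag{4.3}$$

We end with a direct check of Section 3.2 at finite $m$ and $b$. Put $x=\mu s$ and $\xi=\zeta(3)e_3/(2\pi\mu)^3$, and omit the even part of $\log\gamma$. To first order in $\xi$, (3.12) gives

$$\Phi(s)-\Phi(-s)=\sqrt\mu\Big[I_1+\xi\big(x^3-\tfrac38x\big)I_0-\xi\big(\tfrac12x^2+\tfrac3{16}\big)I_1\Big],\qquad \Phi(0)=\tfrac{\sqrt\mu}2\big(1+\tfrac3{16}\xi\big).$$

Then $\mu^2=\mu_0^2(1+\frac34\xi)$. The planar term, together with the genus-one term from $\int_{\overline{\mathcal M}_{1,1}}\lambda_1=\frac1{24}$, gives

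$$\langle J''(0)\rangle\supset3\nu\mu_0^2\,\xi-\frac{\pi e_3\mu_0^3}{24\nu}\big(1-\tfrac34\xi\big).$$

Integrating (3.2) reproduces both perturbative terms of $\mathsf E_{3/2}$ in (1.4). It also gives $-\zeta(3)e_3^2\tau_2/(128\pi\nu e_4)$, which is the $\zeta(2)\zeta(3)$ term of the $\mathcal E_3$ contribution.

## 5 Conclusion

At large $N$ and fixed $\tau$, the dependence of $\mathcal F$ on mass and squashing is fixed by an $S_4$ symmetry and polynomiality, up to finitely many functions of $\tau$ at each order. This extends the Eisenstein series expansion of [5] from one integrated four-point function to the generating function of all mass and squashing derivatives.

The symmetry has a natural interpretation. The $\epsilon_a$ rotate four complex planes, and the D3-branes wrap two of them. The large-$N$ expansion records this choice only through $\nu$.

Two questions remain open here. S-duality predicts that every $f_{ijl}$ is modular invariant, but we have derived this only for the first two. The function $f_{030}$, at order $N^{-5/2}$, is the first one that the integrated four-point functions do not fix through (1.3). It appears in $\partial_m^6\log Z$, and we have not determined it.

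## A Non-holomorphic Eisenstein series

We use $\mathsf E_s=\pi^{-s}E(s,\tau,\bar\tau)$, with $E(s,\tau,\bar\tau)=\sum_{(p,q)\ne(0,0)}\tau_2^s/|p+q\tau|^{2s}$. With $\sigma_p(k)=\sum_{d|k}d^p$,

$$\mathsf E_s=\frac{2\zeta(2s)}{\pi^s}\tau_2^s+\frac{2\Gamma(s-\frac12)\zeta(2s-1)}{\pi^{s-1/2}\Gamma(s)}\tau_2^{1-s}+\frac{4\sqrt{\tau_2}}{\Gamma(s)}\sum_{k\ne0}|k|^{s-\frac12}\sigma_{1-2s}(|k|)K_{s-\frac12}(2\pi|k|\tau_2)\,e^{2\pi ik\tau_1}. \tag{A.1}$$

Following [8], $\mathcal E(r,s_1,s_2)$ is the modular invariant solution of

$$\big(4\tau_2^2\partial_\tau\partial_{\bar\tau}-r(r+1)\big)\,\mathcal E(r,s_1,s_2)=-E(s_1)E(s_2)$$

that grows as $\tau_2^{s_1+s_2}$. We write $\mathcal E_r=\pi^{-4}\mathcal E(r,\frac52,\frac32)$ for $r=4,6$. The $D^6R^4$ coefficient is

$$\mathcal E_3=\pi^{-3}\mathcal E(3,\tfrac32,\tfrac32)=\pi^{-3}\big[\tfrac23\zeta(3)^2\tau_2^3+\tfrac43\zeta(2)\zeta(3)\tau_2+\dots\big].$$

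## B Symmetry of the instanton gas

We prove Theorem 3.1 by realizing the gas as a continuum limit of Donaldson–Thomas theory on $\mathbb C^3$. Fix $k$ and let the $\epsilon_a$ be complex. A *wall* is one of the finitely many hyperplanes $\operatorname{Re}\sum_{a\le3}n_a\epsilon_a=0$, with integers $|n_a|\le k$ not all zero.

Our input concerns

$$F(z)=T(z)\prod_{j=1}^N\frac{z-a_j-i\epsilon_4}{z-a_j},\qquad T\text{ a polynomial}. \tag{B.1}$$

The Quot scheme of length-$k$ quotients of $\mathcal O_{\mathbb C^3}^{\oplus N}$ has an equivariant virtual class. Its fixed points are $N$-tuples of plane partitions, and its virtual tangent spaces are given in [19, Proposition 5.2]. Up to the sign $(-1)^{Nk}$, the $k$-box term $\mathsf Z^{(k)}[F]$ is the resulting localization formula for the integral of $\prod_IT(\phi_I)$, where the $\phi_I$ are the tautological Chern roots.

The Quot scheme maps properly to $\operatorname{Sym}^k\mathbb C^3$. The rational equivariant homology of the latter is generated by its fundamental class, whose integral is proportional to $(\epsilon_1\epsilon_2\epsilon_3)^{-k}$. Therefore

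$$(\epsilon_1\epsilon_2\epsilon_3)^k\,\mathsf Z^{(k)}[F]\ \text{ is polynomial in }\epsilon\text{ and }a,\text{ and symmetric in }\epsilon_1,\epsilon_2,\epsilon_3. \tag{B.2}$$

By polynomial approximation, this quantity is holomorphic whenever $T$ is holomorphic near the points $a_j+ic$.

**Lemma B.1.** *The function $H_n$ is regular and vanishes on $z_\alpha=z_\beta$. This holds separately for each prescribed number of boxes of each content, and hence for $H_n^{\rm Y}$.*

*Proof.* Take $N=n$, the $a_j$ near the real axis, and $\epsilon$ off the walls. Points $a_j+ic$ with different $c$ lie near different horizontal lines. We can rescale $T$ independently near each line, so regularity in $a$ holds separately for each distribution of contents. We can also choose $T$, holomorphically in $a$, so that $F$ is any fixed function near the lines with $c\ne0$.

The terms with $n$ boxes of content zero sum to $H_n(a)\prod_j\operatorname{Res}_{a_j}F$. The product of residues has a double pole on $a_i=a_j$, so $H_n$ has a double zero there. ∎

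We will also use Nekrasov's product formula at $N=1$, $a_1=0$. With $e^{2\pi i\tau}$ omitted, it reads

$$w_Y\operatorname{Res}_{z=0}\prod_{c\in Y}F_*(z+ic)=\prod_{\square\in Y}\frac{(x_\square+\epsilon_3)(x_\square+\epsilon_4)}{x_\square(x_\square-Q)},\qquad x_\square=\epsilon_2(\text{leg}+1)-\epsilon_1\,\text{arm}. \tag{B.3}$$

It shows that $w_Y$ is symmetric under $\epsilon_3\leftrightarrow\epsilon_4$ and has a simple pole at $\epsilon_3=0$.

**Lemma B.2.** *The function $e_4^k\,\mathcal G^{(k)}[G]$ extends to an entire $S_4$-invariant function.*

*Proof.* For $\operatorname{Re}\epsilon_4<0$ and $0<h\le1$, set

$$F_h(z)=G(z)\,\frac{1-e^{2\pi i(z-i\epsilon_4)/h}}{1-e^{2\pi iz/h}},\qquad a_j=hj,\quad j\in\mathbb Z. \tag{B.4}$$

Truncating the product formula for the sine exhibits $F_h$ as a limit of functions (B.1) with $T\propto G$. Away from their poles the truncated products have uniform polynomial bounds, so the decay of $G$ makes the sums (2.5) converge to $\mathsf Z^{(k)}[F_h]$. The convergence is locally uniform off a locally finite set of complex hyperplanes. By (B.2) and the maximum principle, $(\epsilon_1\epsilon_2\epsilon_3)^k\mathsf Z^{(k)}[F_h]$ is holomorphic and symmetric in $\epsilon_1,\epsilon_2,\epsilon_3$.

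Now let $h\to0$ off the walls. The residues are $-\frac h{2\pi i}(1-e^{2\pi\epsilon_4/h})G(hj)$. For real $x$, the factor $F_h(x+ic)$ tends exponentially fast to $G(x+ic)$ if $\operatorname{Re}c>0$, and to zero if $\operatorname{Re}c<0$. By Lemma B.1, (2.5) is a Riemann sum of a smooth function. Its limit is the gas of those plane partitions whose nonzero contents all have positive real part.

In the chamber $\operatorname{Re}\epsilon_{1,2}>0>\operatorname{Re}\epsilon_{3,4}$, these are exactly the Young diagrams, since any other plane partition contains $c=\epsilon_3$. The limit there is $\mathcal G^{(k)}[G]$.

Let $d$ be the distance to the walls. Locally in $\epsilon$, and uniformly in $h$, we have $|\mathsf Z^{(k)}[F_h]|\le\text{const}\cdot d^{-M}$ for some $M$. To see this, evaluate $H_n$ by Cauchy's formula on a polydisc of size proportional to $d$, with radii chosen so that the $z_\alpha$ stay separated by a multiple of $d$. Every factor in (2.4) is then bounded by a power of $1/d$.

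The logarithm of the modulus of a holomorphic function is subharmonic, and $\log d$ is locally integrable. Our holomorphic family is therefore locally bounded on the walls as well. By Vitali's theorem, it converges on the whole tube $\mathcal T_4=\{\operatorname{Re}\epsilon_4<0\}$. This extends $e_4^k\mathcal G^{(k)}$ holomorphically to $\mathcal T_4$, symmetrically in $\epsilon_1,\epsilon_2,\epsilon_3$.

Permuting the $\epsilon_a$ defines a function on each $\mathcal T_a=\{\operatorname{Re}\epsilon_a<0\}$. The gas (3.19) is symmetric under $\epsilon_3\leftrightarrow\epsilon_4$, so the functions on $\mathcal T_3$ and $\mathcal T_4$ agree on their convex intersection. The same holds for every pair. They glue to an $S_4$-invariant function on the tube over $\mathbb R^3\setminus\{0\}$. Bochner's tube theorem extends it to $\mathbb C^3$. ∎

**Lemma B.3.** *At each instanton number, $\log\mathcal G$ has at most simple poles on $\epsilon_a=0$.*

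*Proof.* By symmetry it suffices to take $\epsilon_3\to0^-$ at generic $\epsilon_1,\epsilon_2>0$. We use a Mayer expansion, as in [20]. Let $S_{\alpha\beta}$ be the interaction of two diagrams in (2.4). Then $\log\mathcal G$ is a sum over connected graphs with a factor $S_{\alpha\beta}-1$ on each line.

After summing over diagrams, the connected $n$-body integrand is a polynomial in the functions $H^{\rm Y}$. By Lemma B.1, we may therefore move $z_\alpha$ to the line $\operatorname{Im}z_\alpha=\alpha|\epsilon_3|/2k$. The function $\omega$ is a product of four factors of the form $(u/(u+i\epsilon_3))^{\pm1}$, with $u$ a translate of $z$. On these lines,

$$|S_{\alpha\beta}-1|\le\text{const}\cdot\frac{|\epsilon_3|}{|\epsilon_3|+|\operatorname{Re}z_{\alpha\beta}|}.$$

Use this bound on a spanning tree, and bound the other lines by constants. Since $w_Y=O(1/\epsilon_3)$, the integral is $O(|\epsilon_3|^{-1}|\log|\epsilon_3||^{n-1})$. A meromorphic function with this bound has at most a simple pole. ∎

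**Lemma B.4.** *Near a generic point of $\epsilon_1+\epsilon_3=0$ with $\epsilon_{1,2}>0$,*

$$L[G]=-e_3\sum_{p,q\ge1}\frac{\epsilon_2^2/p^2-\epsilon_1^2/q^2}{\epsilon_2^2-\epsilon_1^2}\int\frac{dz}{2\pi}\prod_{c\in Y_{p\times q}}G(z+ic)+O(e_3^2), \tag{B.5}$$

*where $Y_{p\times q}$ is the rectangle $0\le n_1<p$, $0\le n_2<q$.*

*Proof.* The convergence in Lemma B.2 is locally uniform, so we may expand at finite $h$. The rank-one weight of every nonempty plane partition vanishes on $\epsilon_1+\epsilon_3=0$ [21, Section 4]. Interactions between distinct $a_j$ are regular there. Hence only $n=1$ contributes at first order.

Plane partitions containing $c=\epsilon_3$ disappear as $h\to0$. In (B.3), each removable corner gives a factor $\epsilon_2+\epsilon_4=-(\epsilon_1+\epsilon_3)$. So only rectangles remain, as was found at $b=1$ in [5]. For a rectangle both products telescope. The right side of (B.3) and the residue on its left side are, respectively,

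$$-(\kappa-1)\,\frac{q\epsilon_2-p\epsilon_1}{pq(\epsilon_2-\epsilon_1)}\qquad\text{and}\qquad\frac{i\,pq\,\epsilon_1\epsilon_2}{p\epsilon_1+q\epsilon_2}.$$

Their ratio is $w_Y$. Using $e_3=Q\epsilon_1\epsilon_2(\kappa-1)$ gives (B.5). ∎

*Proof of Theorem 3.1.* Lemmas B.2 and B.3 show that $L$ is entire and symmetric. Lemma B.4 shows that it is divisible by $e_3$, and determines it through degree five.

Centre the rectangle in (B.5) by shifting $z$. For $pq=k$, the product over its boxes is

$$G^k\Big[1-\frac k{24}\big((p^2-1)\epsilon_1^2+(q^2-1)\epsilon_2^2\big)(\log G)''+O(\epsilon^4)\Big].$$

Sum over $pq=k$, using $\sum p^{-2}=\sigma_{-2}(k)$ and $\sum q^2/p^2=k^2\sigma_{-4}(k)$. Since $\epsilon_1^2+\epsilon_2^2=-e_2$ on this locus, the result is (3.20).

Finally, consider a contour of small slope. The differences $z_{\alpha\beta}$ stay in a narrow cone around the real axis that contains no pole of $H_n^{\rm Y}$. For entire $G$, the gas is therefore independent of the contour.

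To expand in $\epsilon$, pull the contours apart to an $\epsilon$-independent distance. Each pole that is crossed merges two variables. After finitely many steps, every term is an integral over separated contours whose integrand can be Taylor expanded. Each order is thus a fixed multilinear expression in $G$ and its derivatives, with kernels built from powers of $1/z_{\alpha\beta}$. Its boundary value is a distribution on the contour.

Finite sums of Gaussians are dense among test functions on such a contour. Each order is a symmetric polynomial divisible by $e_3$ for these, and hence for all test functions. These include any $G$ that vanishes to all orders at the ends of an arc and is extended by zero. ∎

## C Suppression of the lower contour

We estimate the factor $F_Y(z)=\prod_{c\in Y}F_*(z+ic)$ in (3.18) on the planar density. Let $\mathsf P_y$ be convolution with the Poisson kernel $y/\pi(x^2+y^2)$. The Fourier transform of $\log|x+iy|$ is $-\pi e^{-y|t|}/|t|$. Comparing (2.6) with (2.2), we find for real $x$

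$$\log|F_*(x)|=-2\pi\tau_2+(1-\mathsf P_{\epsilon_1})(1-\mathsf P_{\epsilon_2})K\rho=(1-\mathsf P_{\epsilon_1})(1-\mathsf P_{\epsilon_2})\,U,$$

with $U$ as in (3.5).

Let the outer corners of $Y$ lie at distances $\ell_1<\dots<\ell_r$ and $\ell_1'>\dots>\ell_r'$ along the two axes, with boxes of size $\epsilon_1\times\epsilon_2$. Set $\ell_0=\ell'_{r+1}=0$. The sum over boxes telescopes to $\log|F_Y|=U-k_Y*U$, where

$$\pi k_Y(x)=\sum_{i=1}^{r+1}\frac{\ell_{i-1}+\ell_i'}{x^2+(\ell_{i-1}+\ell_i')^2}-\sum_{i=1}^r\frac{\ell_i+\ell_i'}{x^2+(\ell_i+\ell_i')^2}.$$

This kernel is strictly positive. Indeed, each numerator $\ell_i$ or $\ell_i'$ occurs once in each sum, and has the smaller denominator in the first.

Since $U$ vanishes on the support and is positive outside it, $|F_Y|<1$ on the support. At a distance of order one outside an edge, $U$ is of order $N/\mu^{3/2}\sim N^{1/4}$. So $\log|F_Y|$ is negative and of order $N^{1/4}$ near the edges. This persists on a loop of small fixed width $\eta$ that turns just beyond them.

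At a distance $d\gg1$ inside an edge, $\rho\sim N^{1/4}d^{1/2}$. Moving below the line of poles lowers $\log|F_Y|$ by approximately $2\pi\eta\rho$. The lower side and the ends of the loop are therefore $O(e^{-\text{const}\cdot N^{1/4}})$.

On the lifted upper side, (3.21) gives a suppression $e^{-\text{const}\sqrt{\mu/d}}$ for $d\gg1$. The region $d<\sqrt\mu$ is thus negligible to all orders. On the rest of the arc $V'=O(\mu^{-1/4})$, so the expansion in $\epsilon$ used in Section 3.3 applies.
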